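\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,bm,cite}
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{prop}{\textbf{Proposition}}[section]
\newcommand{\trace}{{\rm Tr}}
\newcommand{\st}{{\rm s.t.}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\bv}{\bm{v}}
\newcommand{\mP}{\mathcal{P}}

\begin{document}
\title{Secure Beamforming For MIMO Information And Power Transfer: A Short Proof Of KKT Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
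\maketitle

\begin{abstract}
This paper revisits secrecy rate maximization in a MIMO broadcast system with a power budget and an energy harvesting constraint. For this problem, Shi, Xu, Wu, Song and Wang proposed an inexact block coordinate descent (IBCD) algorithm and stated that it is monotone and that all of its limit points are Karush-Kuhn-Tucker (KKT) points. First, we give a short, self-contained convergence proof. It obtains the multipliers from a single test point, and uses neither convex duality nor optimality of the limit point in a limiting subproblem. Then, we show that the original statement needs one exception, which the proof identifies. The statement holds in full unless the normalized ratio of the harvesting target to the power budget is an eigenvalue of the energy receiver's channel Gram matrix. At such a ratio, it still holds at every limit point other than a full-power eigen-beamformer for that eigenvalue. Finally, we give counterexamples showing that this exception cannot be removed.
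\end{abstract}

\section{Introduction}
A radio signal can deliver energy as well as data, and wireless information and power transfer (WIPT) uses it for both at once. The two purposes conflict when the data are confidential, since a receiver that collects a strong signal for charging is also well placed to eavesdrop. Transmit beamforming is a natural way to manage this conflict.

Several beamforming designs have been developed for WIPT. Zhang and Ho \cite{ZH} studied the rate-energy tradeoff of a MIMO system with one information receiver (IR) and one energy receiver (ER). Liu \emph{et al.} \cite{LZC} added a secrecy requirement in the MISO setting. Shi \emph{et al.} \cite{Shi} treated secrecy rate maximization (SRM) in the MIMO setting. Their IBCD algorithm handles any number of streams by combining the weighted minimum mean square error (WMMSE) reformulation \cite{CACC,SRLH} with a linearization of the energy harvesting (EH) constraint. Their main result, the convergence proposition in \cite[Sec.~IV-A]{Shi}, says that the algorithm is monotone and that every limit point is a KKT point of both the SRM problem and its reformulation. The proof in \cite[App.~C]{Shi} extracts two subsequences, compares the feasible sets of the subproblems, and shows that a limit point solves a limiting convex subproblem. It then invokes Slater's condition and converts the resulting KKT system by matrix calculations.

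The IBCD algorithm is an inner approximation method in the sense of Marks and Wright \cite{MW}. Such methods were analyzed by Beck \emph{et al.} \cite{BBT}, Hong \emph{et al.} \cite{HYZ} and Scutari \emph{et al.} \cite{SFLS}, and recently by Wang \emph{et al.} \cite{WJS} for a class of chance constrained programs. The shortest earlier proof that we know, and the closest to ours, is that of Razaviyayn \emph{et al.} \cite[App., Part~II]{RTL}; see also \cite{Raz}. It allows nonsmooth terms, and after monotonicity it has three stages. It compares the limit point with the strictly feasible points of the limiting subproblem, extends the comparison to all feasible points by convexity and Slater's condition, and applies the multiplier theorem of convex programming. To use it for IBCD, one must also verify its assumptions on the approximating functions and determine when Slater's condition holds.

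This paper gives a proof in which the last two stages disappear. The comparison is needed at only one point, obtained by moving from the limit point along the shortest convex combination of at most three gradients. That combination must be zero, and its coefficients give the multipliers. No multiplier theorem or convexity of the subproblem is used, and no constraint qualification has to be checked beforehand. The ingredients are classical. The persistence of strict inequalities along a subsequence is used in \cite{Shi,RTL}. Testing for a simultaneous strict improvement of objective and constraints comes from the method of centers \cite{Huard} and from feasible direction methods \cite{TV}. The shortest-vector argument is a standard proof of Gordan's alternative \cite{Gordan}, and it leads to multipliers of Fritz John type \cite{John}, which also appear in the algorithmic analyses of \cite{TV,JG}. The variational bound on the rate is due to \cite{CACC,SRLH} and was adapted to the secrecy rate in \cite{Shi}. That a tight smooth bound has the correct gradient is also standard \cite{RHL}. Our contribution is the short route through these ideas and the exact range of validity that it reveals.

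The statement in \cite{Shi} does need a correction. Slater's condition is asserted there without proof, and it fails at certain degenerate beamformers. We show that the algorithm can converge to such a beamformer without reaching a KKT point, so the statement with no exception is false. We prove all of its conclusions at every other limit point, which covers every case in which the asserted Slater condition is true. For given channels and power budget, degenerate beamformers exist for only finitely many EH targets.

Section II recalls the problem and the algorithm. Section III states the convergence result, examines the degenerate case, and covers artificial noise. Section IV works out an example, and Section V concludes. The proofs are in the appendices; Appendices A and B form the entire convergence proof.

\emph{Notations}: Bold capitals are matrices and bold lower-case letters are column vectors. We write $(\cdot)^H$ for the conjugate transpose, $\trace(\cdot)$ for the trace, $\bI$ for an identity matrix, and $\bM\succ0$ for a Hermitian positive definite $\bM$. Matrix spaces carry the real inner product $\langle\bX,\bY\rangle\triangleq{\rm Re}\,\trace(\bX^H\bY)$, and all norms and gradients refer to it. Logarithms are natural.

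\section{System Model And Problem Formulation}
A transmitter with $N_T$ antennas sends $d$ streams through a beamformer $\bV\in\mathbb{C}^{N_T\times d}$. The noise-normalized channels to the IR and the ER are $\bH_I\in\mathbb{C}^{N_I\times N_T}$ and $\bH_E\in\mathbb{C}^{N_E\times N_T}$. With the ER regarded as an eavesdropper, the secrecy rate is
\[
C(\bV)\triangleq\log\det(\bI+\bH_I\bV\bV^H\bH_I^H)-\log\det(\bI+\bH_E\bV\bV^H\bH_E^H).
\]
Let $P_T>0$ be the power budget, $P_E>0$ the EH target, $\zeta>0$ the conversion efficiency, and $\sigma_E^2$ the noise power at the ER. Put
\[
\bA\triangleq\bH_E^H\bH_E,\qquad g(\bV)\triangleq\langle\bV,\bA\bV\rangle,\qquad
\eta\triangleq\frac{P_E}{\zeta\sigma_E^2},\qquad \tau\triangleq\frac{\eta}{P_T}.
\]
The SRM problem is
\begin{equation}\label{srm}
\max_{\bV}~C(\bV)\qquad\st~~\|\bV\|^2\le P_T,\quad g(\bV)\ge\eta.
\end{equation}
A feasible $\bV$ is a KKT point of problem \eqref{srm} if there are $\lambda,\mu\ge0$ with
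\begin{equation}\label{kkt}
\nabla C(\bV)-2\lambda\bV+2\mu\bA\bV=0,\qquad
\lambda(P_T-\|\bV\|^2)=\mu(g(\bV)-\eta)=0.
\end{equation}

The reformulation in \cite{Shi} has auxiliary variables $\bT=(\bU,\bW_I,\bW_E)$, where $\bU\in\mathbb{C}^{N_I\times d}$ and $\bW_I,\bW_E\succ0$. Define
\begin{align*}
\ell(\bW,\bM)&\triangleq\log\det\bW-\trace(\bW\bM-\bI),\\
\bE(\bU,\bG,\bN)&\triangleq(\bI-\bU^H\bG)(\bI-\bU^H\bG)^H+\bU^H\bN\bU,\\
f(\bV,\bT)&\triangleq\ell\big(\bW_I,\bE(\bU,\bH_I\bV,\bI)\big)+\ell\big(\bW_E,\bI+\bH_E\bV\bV^H\bH_E^H\big).
\end{align*}
The reformulated problem is
\begin{equation}\label{wmmse}
\max_{\bV,\bT}~f(\bV,\bT)\qquad\st~~\|\bV\|^2\le P_T,\quad g(\bV)\ge\eta.
\end{equation}
Since $\bT$ ranges over an open set, the KKT conditions of problem \eqref{wmmse} consist of feasibility, $\nabla_{\bT}f=0$, and \eqref{kkt} with $\nabla_{\bV}f$ in place of $\nabla C$.

At a beamformer $\bX$, the IBCD algorithm sets the auxiliary variables to
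\begin{equation}\label{aux}
\begin{split}
\bT(\bX)\triangleq\Big(&(\bI+\bH_I\bX\bX^H\bH_I^H)^{-1}\bH_I\bX,\\
&\bI+\bX^H\bH_I^H\bH_I\bX,~~(\bI+\bH_E\bX\bX^H\bH_E^H)^{-1}\Big),
\end{split}
\end{equation}
which is continuous in $\bX$. It also replaces $g$ by its linearization at $\bX$,
\begin{equation}\label{lin}
\bar g(\bV,\bX)\triangleq2\langle\bV,\bA\bX\rangle-g(\bX)=g(\bV)-g(\bV-\bX).
\end{equation}
Thus $\bar g(\bV,\bX)\le g(\bV)$, with equality at $\bV=\bX$. The resulting subproblem is
\[
\mP(\bX):\qquad\max_{\bV}~f(\bV,\bT(\bX))\qquad\st~~\|\bV\|^2\le P_T,\quad\bar g(\bV,\bX)\ge\eta.
\]
Starting from a feasible $\bV^0$, the algorithm sets $\bT^k=\bT(\bV^k)$ and takes $\bV^{k+1}$ to be any solution of $\mP(\bV^k)$. This is the iteration in \cite[Table~II]{Shi} with the stopping test omitted. We do not need the assumptions made there that $\bV^0$ has full power and that the optimal secrecy rate is positive.

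\section{Secure Beamforming Design: KKT Property Of Limit Points}
In this section, we first state the convergence result. We then show that its one exception is necessary and extend the result to artificial noise.

\subsection{Convergence Of The IBCD Algorithm}
All that we need to know about the reformulation is in the following lemma.

\begin{lemma}\label{lem}
For all $\bV$ and $\bT$, we have $f(\bV,\bT)\le C(\bV)$, with equality at $\bT=\bT(\bV)$. Consequently, at $\bT=\bT(\bV)$,
\begin{equation}\label{grad}
\nabla_{\bV}f(\bV,\bT)=\nabla C(\bV),\qquad\nabla_{\bT}f(\bV,\bT)=0.
\end{equation}
\end{lemma}

Appendix A contains the proof. By \eqref{grad}, $\bV$ is a KKT point of problem \eqref{srm} if and only if $(\bV,\bT(\bV))$ is a KKT point of problem \eqref{wmmse}.

We call a beamformer $\bV$ \emph{degenerate} if
\begin{equation}\label{deg}
\bA\bV=\tau\bV\qquad\text{and}\qquad\|\bV\|^2=P_T.
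\end{equation}
The main result is as follows.

\begin{prop}\label{main}
From any feasible $\bV^0$, the IBCD iterates are well defined and feasible, and the objective values $f(\bV^k,\bT^k)=C(\bV^k)$ are nondecreasing and convergent. Let $(\bV^*,\bT^*)$ be any limit point. Unless $\bV^*$ is degenerate, $(\bV^*,\bT^*)$ is a KKT point of problem \eqref{wmmse} and $\bV^*$ is a KKT point of problem \eqref{srm}. In particular, if $\tau$ is not an eigenvalue of $\bH_E^H\bH_E$, both conclusions hold at every limit point.
\end{prop}

Appendix B contains the proof. For fixed $\bH_E$ and $P_T$, the last assertion covers all but at most $\min(N_T,N_E)$ values of $P_E$. For fixed $P_T$ and $P_E$, it holds with probability one under any fading law with a density. Indeed, $\det(\bA-\tau\bI)$ is a polynomial in the real and imaginary parts of $\bH_E$, and it is nonzero at $\bH_E=0$.

\subsection{The Degenerate Case}
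The next result is not used to prove Proposition \ref{main}. It relates that proposition to the statement in \cite{Shi}.

\begin{prop}\label{sharp}
The following two facts hold.
\begin{itemize}
\item[1)] Let $\bX$ be feasible for problem \eqref{srm}. If $\bX$ is degenerate, it is the only feasible point of $\mP(\bX)$. Otherwise, $\mP(\bX)$ has a strictly feasible point.
\item[2)] Let $N_T\ge2$ and let $\tau$ be an eigenvalue of $\bA$. Then there are a channel $\bH_I$ and a feasible full-power $\bV^0$ with $C(\bV^0)>0$ such that $\bV^k=\bV^0$ for all $k$, although $\bV^0$ is not a KKT point of problem \eqref{srm}.
\end{itemize}
\end{prop}

Appendix C contains the proof. By Fact 1), the degenerate points are exactly those at which the Slater condition asserted in \cite[App.~C]{Shi} fails. Fact 2) gives counterexamples that meet all the assumptions of \cite{Shi}. Hence, for $N_T\ge2$, the statement with no exception holds for all $\bH_I$ and all initializations if and only if $\tau$ is not an eigenvalue of $\bA$.

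\subsection{Extension To The Design With Artificial Noise}
In \cite[Sec.~IV-B]{Shi}, the transmitter also sends noise with covariance $\bV_E\bV_E^H$. For $\bX=[\bV,\bV_E]$, the constraints are again $\|\bX\|^2\le P_T$ and $g(\bX)\ge\eta$. The secrecy rate becomes
\[
\sum_{i=1}^2\log\det(\bI+\bG_i^H\bN_i^{-1}\bG_i)-\log\det\bM,
\]
where $\bG_1=\bH_I\bV$, $\bN_1=\bI+\bH_I\bV_E\bV_E^H\bH_I^H$, $\bG_2=\bH_E\bV_E$, $\bN_2=\bI$ and $\bM=\bI+\bH_E\bX\bX^H\bH_E^H$. Up to a constant, the reformulated objective is
\[
\sum_{i=1}^2\ell\big(\bW_i,\bE(\bU_i,\bG_i,\bN_i)\big)+\ell(\bW_3,\bM).
\]
Applying \eqref{a1} and \eqref{a2} below term by term gives Lemma \ref{lem} for these two functions, with maximizing auxiliary variables that are continuous in $\bX$. Appendix B uses nothing else about the objective. Proposition \ref{main} therefore holds for this design, with KKT points understood in the variables $(\bV,\bV_E)$.

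\section{An Analytical Example}
In this section, we show that avoiding degenerate initial points does not remove the exception. Take $d=N_I=1$, $N_T=N_E=2$, $P_T=\eta=1$, and
\[
\bH_I=[3~~3],\qquad\bH_E={\rm diag}(1,2),\qquad\bv^0=\tfrac1{13}(12,-5)^T.
\]
Then $\bv^0$ has full power, $g(\bv^0)=244/169>1$, and $C(\bv^0)=\log(610/413)>0$. Each subproblem has a strictly concave objective and a convex feasible set. At a real iterate both are invariant under conjugation, so all iterates are real. For real $\bv=(x,y)^T$,
\[
g(\bv)=x^2+4y^2,\qquad C(\bv)=\log\big(1+9(x+y)^2\big)-\log\big(1+g(\bv)\big).
\]

First, we show by induction that every iterate satisfies $x+y>0$ and $y\le0$. The segment from $\bv^k$ to $\bv^{k+1}$ is feasible, and on it $C\ge f(\cdot,\bT^k)\ge C(\bv^k)>0$ by concavity. Since $C\le0$ when $x+y=0$, we have $x+y>0$ on the whole segment. If $\bv^{k+1}$ had $y>0$, the segment would contain a feasible point with $y=0$ and $x>0$, which can only be $(1,0)^T$. This is an extreme point of the unit disc, so it would be the endpoint $\bv^k$. But it is degenerate, so Proposition \ref{sharp} would give $\bv^{k+1}=\bv^k$, a contradiction.

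Next, every limit point has $C>0$, and therefore $x+y>0$, $y\le0$ and $x>0$. At such a point, the stationarity condition in \eqref{kkt} reads
\[
(\lambda+\nu)x=(\lambda+4\nu)y=\frac{9(x+y)}{1+9(x+y)^2}>0,\qquad\nu\triangleq\frac1{1+g(\bv)}-\mu.
\]
This requires $y<0$ and $\lambda+\nu>0>\lambda+4\nu$. Hence $\nu<0$, and so $\lambda,\mu>0$. Both constraints are then active, and $x^2+y^2=x^2+4y^2$ contradicts $y<0$. Thus no limit point is a KKT point. By Proposition \ref{main}, every limit point is degenerate, so the iterates converge to the non-KKT point $(1,0)^T$.

\section{Conclusions}
We have given a short convergence proof for the IBCD algorithm of \cite{Shi}. A tight lower bound on the secrecy rate gives monotonicity and identifies the two KKT systems, and one test point gives the multipliers. The proof leaves a single exception, the degenerate beamformers \eqref{deg}, and the counterexamples show that it is necessary. The same argument covers the design with artificial noise.

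\appendices
\section{The Proof of Lemma \ref{lem}}
Let $\bW,\bM\succ0$. Summing $\log t\le t-1$ over the eigenvalues of $\bW\bM$, which are positive, gives
\begin{equation}\label{a1}
\ell(\bW,\bM)\le-\log\det\bM,
\end{equation}
with equality at $\bW=\bM^{-1}$. For $\bN\succ0$ and $\bJ=\bN+\bG\bG^H$, completing the square gives
\[
\bE(\bU,\bG,\bN)=(\bU-\bJ^{-1}\bG)^H\bJ(\bU-\bJ^{-1}\bG)+(\bI+\bG^H\bN^{-1}\bG)^{-1},
\]
because $\bI-\bG^H\bJ^{-1}\bG=(\bI+\bG^H\bN^{-1}\bG)^{-1}$. Dropping the positive semidefinite first term can only increase $\ell(\bW,\cdot)$, so \eqref{a1} yields
\begin{equation}\label{a2}
\ell\big(\bW,\bE(\bU,\bG,\bN)\big)\le\log\det(\bI+\bG^H\bN^{-1}\bG),
\end{equation}
with equality at $\bU=\bJ^{-1}\bG$ and $\bW=\bI+\bG^H\bN^{-1}\bG$.

Apply \eqref{a2} to the first term of $f$ and \eqref{a1} to the second. Since $\det(\bI+\bG^H\bG)=\det(\bI+\bG\bG^H)$, we get $f(\bV,\bT)\le C(\bV)$, with equality at $\bT=\bT(\bV)$. The smooth function $C-f$ therefore attains its minimum at $(\bV,\bT(\bV))$. Its gradient vanishes there, which is \eqref{grad}.\hfill$\blacksquare$

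\section{The Proof of Proposition \ref{main}}
\emph{\underline{Step 1: monotonicity.}} If $\bV^k$ is feasible for problem \eqref{srm}, then by \eqref{lin} the compact feasible set of $\mP(\bV^k)$ contains $\bV^k$ and lies in that of problem \eqref{srm}. So $\bV^{k+1}$ exists and is feasible. By Lemma \ref{lem},
\begin{equation}\label{key}
f(\bV,\bT^k)\le f(\bV^{k+1},\bT^k)\le C(\bV^{k+1})\quad\text{for all $\bV$ feasible for $\mP(\bV^k)$.}
\end{equation}
Taking $\bV=\bV^k$ gives $C(\bV^k)\le C(\bV^{k+1})$. The iterates are bounded, so limit points exist. By continuity, any limit point $(\bV^*,\bT^*)$ is feasible and satisfies $\bT^*=\bT(\bV^*)$ and $C(\bV^k)\uparrow C(\bV^*)$.

\emph{\underline{Step 2: the multipliers.}} The three functions
\[
f(\bV,\bT^*)-C(\bV^*),\qquad P_T-\|\bV\|^2,\qquad\bar g(\bV,\bV^*)-\eta
\]
cannot all be positive at one point $\bV$. Otherwise, for $\bV^k$ close enough to $\bV^*$, that point would be feasible for $\mP(\bV^k)$ with $f(\bV,\bT^k)>C(\bV^*)$, and \eqref{key} would give $C(\bV^{k+1})>C(\bV^*)$.

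At $\bV^*$, the first function is zero and the other two are nonnegative. By \eqref{grad} and \eqref{lin}, their gradients there are $\nabla C(\bV^*)$, $-2\bV^*$ and $2\bA\bV^*$. Keep the gradients of those functions that are zero at $\bV^*$, and let $\bD$ be their convex combination of least norm. Each kept gradient $\bG$ satisfies $\langle\bG,\bD\rangle\ge\|\bD\|^2$, since $\|\bD+s(\bG-\bD)\|^2$ is minimized over $s\in[0,1]$ at $s=0$. If $\bD\ne0$, all three functions would thus be positive at $\bV^*+t\bD$ for small $t>0$. Hence $\bD=0$. That is, there are $\alpha,\lambda,\mu\ge0$ with sum one such that
\begin{equation}\label{fj}
\alpha\nabla C(\bV^*)-2\lambda\bV^*+2\mu\bA\bV^*=0,\qquad
\lambda(P_T-\|\bV^*\|^2)=\mu(g(\bV^*)-\eta)=0.
\end{equation}

\emph{\underline{Step 3: normalization.}} If $\alpha>0$, dividing \eqref{fj} by $\alpha$ gives \eqref{kkt}, and \eqref{grad} then gives the KKT conditions of problem \eqref{wmmse}. If $\alpha=0$, then $\mu\bA\bV^*=\lambda\bV^*$. Taking the inner product with $\bV^*$ and using the last two equalities in \eqref{fj} gives $\mu\eta=\lambda P_T$. As $\lambda+\mu=1$, both are positive and $\lambda/\mu=\tau$. So $\bA\bV^*=\tau\bV^*$ and $\|\bV^*\|^2=P_T$. That is, $\bV^*$ is degenerate, and in particular $\tau$ is an eigenvalue of $\bA$.\hfill$\blacksquare$

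\section{The Proof of Proposition \ref{sharp}}
For Fact 1), note that $\bA\bX\ne0$, since $g(\bX)\ge\eta>0$. On the ball $\|\bV\|^2\le P_T$, the affine function $\bar g(\cdot,\bX)$ has the unique maximizer $\sqrt{P_T}\,\bA\bX/\|\bA\bX\|$. By the Cauchy--Schwarz inequality, its maximum satisfies
\[
2\sqrt{P_T}\,\|\bA\bX\|-g(\bX)\ \ge\ 2\|\bX\|\,\|\bA\bX\|-g(\bX)\ \ge\ g(\bX)\ \ge\ \eta.
\]
Equality holds throughout exactly when $\|\bX\|^2=P_T$, $\bA\bX$ is a positive multiple of $\bX$, and $g(\bX)=\eta$. This is the same as \eqref{deg}. In that case the maximizer is $\bX$, and no other point is feasible. Otherwise the maximum exceeds $\eta$, and shrinking the maximizer slightly gives a strictly feasible point.

For Fact 2), choose orthonormal vectors $\bm a,\bm b$ with $\bA\bm a=\tau\bm a$, and a real $h$ with $h^2>\tau$. Let the first row of $\bH_I$ be $h(\bm a+\bm b)^H$ and all other rows be zero. Put
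\[
\bV^0=\sqrt{P_T}\,[\bm a,\bm 0,\ldots,\bm 0],\qquad\bB=[\bm b,\bm 0,\ldots,\bm 0].
\]
Then $\bV^0$ is degenerate, hence feasible, and $\bV^k=\bV^0$ for all $k$ by Fact 1). For real $t$,
\[
C(\bV^0+t\bB)=\log\big(1+h^2(\sqrt{P_T}+t)^2\big)-\log\big(1+\tau P_T+t^2\bm b^H\bA\bm b\big).
\]
At $t=0$, both this function and its derivative are positive. Thus $C(\bV^0)>0$ and $\langle\nabla C(\bV^0),\bB\rangle>0$. Since $\bB$ is orthogonal to $\bV^0$ and to $\bA\bV^0$, no multipliers satisfy \eqref{kkt}.\hfill$\blacksquare$

\end{document}
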